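\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\str}{\mathrm{stretch}}
\newcommand{\ave}{\textrm{ave-stretch}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{The Price of Spanning in Low-Stretch Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the worst case over all graphs, spanning trees are now known to match
arbitrary trees: both achieve expected stretch $\Theta(\log n)$. We show
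that they do not match them graph by graph. There are weighted graphs
that embed in a single tree with distortion $O(\log^{1/3} n)$, yet in
which every spanning tree has average stretch $\Omega(\log^{2/3} n)$.
There are also graphs that embed in a tree with distortion $15$ and in
which every spanning tree has average stretch
$2^{\Omega(\sqrt{\log\log n})}$.

For unweighted graphs we find the answer up to a factor of
$\log\log\log n$. An unweighted graph that embeds in a tree with
distortion $\alpha$ has a random spanning tree of expected stretch
$O(\alpha\log\log n)$, and $\Omega(\log\log n/\log\log\log n)$ is
necessary already for $\alpha=9$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a connected graph $G=(V,E,d)$ with $n$ vertices and positive
edge lengths $d(e)$. For a tree $T$ whose vertices include $V$, an edge
$(u,v)\in E$ and a set $F\subseteq E$, write
\[
\str_T(u,v)=\frac{\dist_T(u,v)}{d(u,v)},
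\qquad
\ave_T(F)=\frac1{|F|}\sum_{e\in F}\str_T(e).
\]
The tree \emph{dominates} $G$ if $\dist_T(u,v)\ge\dist_G(u,v)$ for all
$u,v\in V$. Spanning trees dominate, but a dominating tree need not be a
subgraph. We compare three quantities.
\begin{itemize}
\item $\spn(G)$ is the infimum, over random spanning trees $T$, of
$\max_e\E[\str_T(e)]$.
\item $\tree(G)$ is the same infimum over random dominating trees.
\item $\alpha(G)$ is the infimum, over single dominating trees $T$, of
$\max_e\str_T(e)$. This is the distortion of the best embedding of $G$ in
a tree.
\end{itemize}
Thus $\tree(G)\le\spn(G)$ and $\tree(G)\le\alpha(G)$. We call
$\spn(G)/\tree(G)$ the \emph{price of spanning} in $G$.

Alon, Karp, Peleg and West~\cite{AKPW} proved that
$\spn(G)\le\exp(O(\sqrt{\log n\log\log n}))$, and that it can be
$\Omega(\log n)$. Bartal~\cite{Bartal} dropped the subgraph requirement,
and Fakcharoenphol, Rao and Talwar~\cite{FRT} obtained the tight bound
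$\tree(G)=O(\log n)$. Elkin, Emek, Spielman and Teng~\cite{EEST} set out
to bring spanning trees to the same level, and reached
$O(\log^2n\log\log n)$. Abraham, Bartal and Neiman~\cite{ABN} and Abraham
and Neiman~\cite{AN} lowered this to $O(\log n\log\log n)$.
Hajiaghayi~\cite{Haj} has recently proved $\spn(G)=O(\log n)$.

So the two maxima agree, and it is natural to ask whether they agree
because the subgraph requirement costs only a constant factor in every
graph. The analogous statement for extra vertices is true:
Gupta~\cite{Gupta} showed that they can be removed from any tree at a
constant loss. For \emph{maximum} stretch, spanning trees are known to
lose a nearly logarithmic factor~\cite{KLMPW,BIS}. But the standard
example of that loss is outerplanar, and outerplanar graphs have
$\spn(G)=O(1)$~\cite{Emek}. We know of no earlier family of graphs in
which the price of spanning is unbounded.

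We prove that it can be polynomial in $\log n$. We construct graphs with
\[
\alpha(G)=O(\log^{1/3}n)
\qquad\text{and}\qquad
\ave_T(E)=\Omega(\log^{2/3}n)\ \text{ for every spanning tree }T .
\]
The comparison gives the spanning tree every advantage: it is judged on
the average edge, while its competitor is one fixed tree judged on the
worst edge. The same construction shows that $\spn(G)$ is not bounded by
any function of $\alpha(G)$. It gives graphs with $\alpha(G)\le15$ and
$\spn(G)=2^{\Omega(\sqrt{\log\log n})}$.

For unweighted graphs we also prove an upper bound,
\[
\spn(G)=O(\alpha(G)\log\log n).
\]
For constant $\alpha(G)$ this is exponentially better than the bound
$O(\alpha(G)\log n)$ that B\u{a}doiu, Indyk and Sidiropoulos~\cite{BIS}
proved for maximum stretch. It is optimal up to a factor of
$\log\log\log n$ when $\alpha(G)\le 9$. We do not determine the largest
possible price of spanning; our bounds place it between
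$\Omega(\log^{1/3}n)$ and $O(\log n)$.

\subsection{Applications}

\subsubsection{Converting Tree Embeddings}

Algorithms that must communicate over the edges of $G$ need spanning
trees, and it would be convenient to obtain these from an arbitrary tree
embedding by a general conversion. Theorem~\ref{thm:poly} shows that every
such conversion loses a factor of $\Omega(\log^{1/3}n)$, whatever its
running time.

\subsubsection{Tree Covers}

A \emph{spanning tree cover} of stretch $s$ is a set of spanning trees
such that every pair of vertices has its distance preserved to within a
factor $s$ by one of them. Such covers are used for compact
routing~\cite{ACEFN}. Corollary~\ref{cor:covers} gives unweighted graphs
in which one dominating tree has stretch $9$, while a spanning tree cover
of any constant stretch needs polynomially many trees.

\subsubsection{Communication Spanning Trees}

Given requirements $r(u,v)\ge0$, Hu's problem~\cite{Hu} asks for a
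spanning tree that minimizes $\sum r(u,v)\dist_T(u,v)$. The optimum is at
least $\sum r(u,v)\dist_G(u,v)$. Theorem~\ref{thm:upper} therefore gives a
randomized $O(\alpha(G)\log\log n)$-approximation in unweighted graphs.
Chordal graphs have $\alpha(G)=O(1)$~\cite{BCD}, so for them the ratio is
$O(\log\log n)$.

\subsection{Our Techniques}

The basic source of stretch is a dense graph of large girth, as
in~\cite{AKPW}. Such a graph is far from a tree metric. We repair this by
linking each of its vertices to its own leaf of a star. All distances
then become short, and a dominating tree can join every vertex directly
to the center of the star.

A spanning tree can imitate this only if it connects the leaves of the
star cheaply. We prevent that by making the star one of many overlapping
stars in another graph of large girth. A spanning tree has room to
connect the leaves of only a small fraction of them. That graph is
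repaired by a larger star in turn, and so on. The spanning tree inherits
a long detour from the top of this hierarchy, while the dominating tree
starts afresh at every level.

Each level multiplies the logarithm of the size of the stars by the
girth, which explains the iterated logarithms. Our upper bound runs this
process backwards. Using the exponential shifts of Miller, Peng and
Xu~\cite{MPX}, it takes a square root of the number of distinct branches
of the tree near a vertex every $O(\alpha)$ steps. Filtser~\cite{Filtser}
used these shifts to bound the number of clusters that meet a ball, and
he also separated partitions with connected clusters from arbitrary ones.
The layering we use is from~\cite{BCD,CDNRV}.

\subsection{The Structure of the Paper}

Section~\ref{sec:prelim} fixes notation and recalls two standard lemmas.
Section~\ref{sec:lower} states the properties of our construction and
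derives the lower bounds from them. Section~\ref{sec:stars} gives the
construction. Section~\ref{sec:upper} proves the upper bound for
unweighted graphs, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $m=|E|$, and $\log$ for the logarithm to base $2$. A graph is
\emph{unweighted} if all lengths are $1$. The subgraph induced on $S$ is
$G(S)$. We use three simple observations.
\begin{itemize}
\item If every edge has stretch at most $\alpha$ in $T$, then
$\dist_T\le\alpha\,\dist_G$ on all pairs.
\item A tree on $V$ dominates $G$ if each of its edges is at least as long
as the distance in $G$ between its endpoints.
\item If $\ave_T(F)\ge s$ for every spanning tree $T$, then
$\spn(G)\ge s$.
\end{itemize}

The first lemma is the usual construction of hypergraphs of large
girth~\cite{EH}.

\begin{lemma}[Large Girth]\label{lem:girth}
Let $k,g,D\ge2$ be integers and let $p=(2Dk^2)^g$. There is a bipartite
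graph with sides $P$ and $Q$ such that $|P|=p$, $|Q|=Dp$, every vertex of
$Q$ has degree $k$, and there is no cycle of at most $2g$ edges.
\end{lemma}

\begin{proof}
Start with $2Dp$ vertices in $Q$, and join each to an independent uniform
$k$-subset of $P$. A vertex of $Q$ is adjacent to two given vertices with
probability at most $k^2/p^2$. The expected number of cycles of $2i$ edges
is thus at most $(2Dp)^ip^i(k^2/p^2)^i=(2Dk^2)^i$. The sum over $i\le g$
is at most $2p\le Dp$. Take an outcome with at most $Dp$ short cycles,
delete a vertex of $Q$ from each, and keep $Dp$ of the remaining vertices.
\end{proof}

The second is a form of the basic property of exponential
shifts~\cite{MPX}.

\begin{lemma}[Near Winners]\label{lem:shifts}
Let $b_1,\dots,b_N\in\mathbb R\cup\{\infty\}$, not all infinite, and let
$\gamma\ge0$. Let $\delta_1,\dots,\delta_N$ be independent exponential
variables of rate $\beta$. The expected number of indices $a$ with
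\[
b_a-\delta_a\le\min_{a'}(b_{a'}-\delta_{a'})+\gamma
\]
is at most $e^{\beta\gamma}$.
\end{lemma}

\begin{proof}
Fix $a$ with $b_a$ finite, and condition on the other variables. There is
a threshold $\theta\in[-\infty,\infty)$ such that $a$ is the unique
minimizer when $\delta_a>\theta$, and $a$ is counted exactly when
$\delta_a\ge\theta-\gamma$. For every $\theta$,
$\Pr[\delta_a\ge\theta-\gamma]\le e^{\beta\gamma}\Pr[\delta_a>\theta]$.
The probabilities of being the unique minimizer sum to at most $1$.
\end{proof}

\section{Graphs in Which Spanning Is Expensive}\label{sec:lower}

All our lower bounds come from the following lemma, which is proved in
Section~\ref{sec:stars}.

\begin{lemma}[Nested Stars]\label{lem:stars}
Let $J,t\ge1$ and $g_1,\dots,g_J\ge2$ be integers. Let $c\ge1$, and let
$\ell_0\ge\ell_1\ge\dots\ge\ell_J=1$ satisfy $\ell_{j-1}\le c\,\ell_j$.
Define
\[
R_0=2\ell_0,\qquad R_j=\min\{\,2g_j\ell_j,\ R_{j-1}+2\ell_{j-1}\,\}.
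\]
There is a simple connected graph $G$, with lengths in
$\{\ell_0,\dots,\ell_J\}$, that has the following properties.
\begin{enumerate}
\item[a.] $n\ge t$, and
$\prod_{j=1}^Jg_j\ \le\ \log n\ \le\ 3\log(2t)\prod_{j=1}^J5g_j$.
\item[b.] $\alpha(G)\le6c+3$.
\item[c.] There is a set $F$ of at least $m/2$ edges of length $1$ such
that $\ave_T(F)\ge R_J/4$ for every spanning tree $T$. In particular,
$\ave_T(E)\ge R_J/8$.
\item[d.] For any $t$ spanning trees, there are two vertices at distance
at most $2$ in $G$ and at distance at least $R_J$ in each of the trees.
\end{enumerate}
\end{lemma}

\subsection{Weighted Graphs}

\begin{theorem}[Trade-off]\label{thm:tradeoff}
For all integers $c\ge2$ and $J\ge1$ there is a graph with
$\alpha(G)\le6c+3$ and
\[
c^{J(J+1)/2}\ \le\ \log n\ \le\ 3\cdot5^J\,c^{J(J+1)/2},
\]
in which every spanning tree has average stretch at least $c^J/4$.
\end{theorem}

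\begin{proof}
Apply Lemma~\ref{lem:stars} with $t=1$, $\ell_j=c^{J-j}$ and $g_j=c^j$.
Then $R_j=2c^J$ for all $j$.
\end{proof}

\begin{theorem}[Polynomial Price]\label{thm:poly}
For infinitely many $n$, there is a graph with $\alpha(G)=O(\log^{1/3}n)$
in which every spanning tree has average stretch $\Omega(\log^{2/3}n)$.
For infinitely many $n$, there is an unweighted graph with
$\tree(G)=O(\log^{1/3}n)$ and $\spn(G)=\Omega(\log^{2/3}n)$.
\end{theorem}

\begin{proof}
Take $J=2$ in Theorem~\ref{thm:tradeoff}. Then $\log n=\Theta(c^3)$, which
gives the first claim.

For the second, let $G'$ be obtained from this graph $G$ by replacing
every edge of length $\ell$ with a path of $\ell$ unit edges. The logarithm
of the number of vertices is still $\Theta(c^3)$. A spanning tree of $G'$
contains the full paths of the edges of some spanning tree of $G$, and
the two trees give the same distances on $V$. The edges of $F$ are not
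subdivided, so $\spn(G')\ge R_2/4=c^2/2$.

Let $\tau$ be a dominating tree for $G$ of maximum stretch
$\alpha=O(c)$. From each path of $G'$ delete one uniformly random edge,
and attach the two remaining pieces to $\tau$ at their original endpoints.
The result is a tree that dominates $G'$. An edge on a path of length
$\ell$ is deleted with probability $1/\ell$, and then its stretch is at
most $(\alpha+1)\ell$. Otherwise its stretch is $1$. Hence
$\tree(G')\le\alpha+2$.
\end{proof}

\begin{theorem}[Constant Distortion]\label{thm:const}
For infinitely many $n$, there is a graph with $\alpha(G)\le15$ in which
every spanning tree has average stretch at least
$2^{(1-o(1))\sqrt{2\log\log n}}$.
\end{theorem}

\begin{proof}
Take $c=2$ in Theorem~\ref{thm:tradeoff}. Then $\log\log n=J^2/2+O(J)$,
and the average stretch is at least $2^{J-2}$.
\end{proof}

\subsection{Unweighted Graphs}

With unit lengths the detour no longer grows relative to a shrinking
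scale, but it still gains two edges at every level.

\begin{theorem}[Unweighted Lower Bound]\label{thm:unw}
For infinitely many $n$, there is an unweighted graph with
$\alpha(G)\le9$ in which every spanning tree has average stretch
$\Omega(\log\log n/\log\log\log n)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:stars} with $c=t=1$, $\ell_j=1$ and $g_j=j+1$. Then
$R_j=2j+2$, so the average stretch is at least $(J+1)/4$. Also
$(J+1)!\le\log n\le3\cdot5^J(J+1)!$, so $\log\log n=\Theta(J\log J)$.
\end{proof}

\begin{corollary}[Tree Covers]\label{cor:covers}
For every $s\ge1$ there are $\epsilon>0$ and infinitely many unweighted
graphs with $\alpha(G)\le9$ in which every spanning tree cover of stretch
$s$ has more than $n^{\epsilon}/2$ trees.
\end{corollary}

\begin{proof}
Use the lengths and girths of the last proof with $J=\lceil s\rceil$, and
let $t$ grow. As $R_J>2s$, property~(d) shows that $t$ trees do not
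suffice. By property~(a), $t\le n\le(2t)^{1/\epsilon}$, where
$1/\epsilon=3\cdot5^J(J+1)!$.
\end{proof}

\section{Nested Stars}\label{sec:stars}

We now prove Lemma~\ref{lem:stars}. Set $k_J=2$, and for $j=J,\dots,1$ set
\[
D_j=2t\,k_j,\qquad k_{j-1}=(2D_jk_j^2)^{g_j}=(4t\,k_j^3)^{g_j}.
\]
Let $H_j$ be the bipartite graph of Lemma~\ref{lem:girth} for the
parameters $k_j$, $g_j$ and $D_j$. Its side $P$ has $k_{j-1}$ vertices. It
is the edge-disjoint union of $D_jk_{j-1}$ stars, each with its center in
$Q$ and its $k_j$ leaves in $P$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$G=\mathtt{NestedStars}(t,\ g_1,\dots,g_J,\ \ell_0,\dots,\ell_J)$
\begin{enumerate}
\item Start with one star with $k_0$ leaves and edges of length $\ell_0$.
This is the only star of \emph{level} $0$.
\item For $j=1,\dots,J$, and for each star $Z$ of level $j-1$:
\begin{enumerate}
\item Add a new copy $H(Z)$ of $H_j$, with edges of length $\ell_j$.
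\item Add a perfect matching between the leaves of $Z$ and the side $P$ of
$H(Z)$. Its edges are called \emph{links}, and have length $\ell_{j-1}$.
\item Declare the stars of $H(Z)$ to be stars of level $j$, and
\emph{children} of $Z$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

The graph is simple and connected. Let $F$ be the set of edges of the
stars of level $J$.

\begin{proposition}[Size]\label{pro:size}
The graph satisfies property~(a), and $|F|\ge m/2$.
\end{proposition}

\begin{proof}
Let $e_j$ be the total number of edges in stars of level $j$. Then
$e_0=k_0$ and $e_j=D_jk_je_{j-1}\ge8e_{j-1}$. The number of links added in
round $j$ is $e_{j-1}$. So $m=e_J+2\sum_{j<J}e_j\le2e_J=2|F|$.

Since $D_jk_j^2\le k_{j-1}$, downward induction gives
$\prod_{i>j}D_ik_i\le k_j$. Hence $e_J\le k_0^2$, and
$k_0\le n\le m+1\le k_0^3$. We have $k_0\ge t$ and
$\log k_{j-1}\ge g_j\log k_j$, which give the lower bounds in~(a). For the
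upper bound, let $x_j=\log(tk_j)\ge1$. Then
\[
x_{j-1}\le g_j\log(4t^2k_j^3)\le g_j(2+3x_j)\le5g_jx_j ,
\]
while $x_J=\log(2t)$ and $\log n\le3x_0$.
\end{proof}

\begin{proposition}[A Good Dominating Tree]\label{pro:tree}
$\alpha(G)\le6c+3$.
\end{proposition}

\begin{proof}
We define a tree $\tau$ on $V$. It contains the star of level $0$. For
$1\le j\le J$ and each star $Z$ of level $j-1$, with center $z$, it joins
every vertex of $H(Z)$ to $z$ by an edge of length $3\ell_{j-1}$. In $G$,
such a vertex is within distance $2\ell_{j-1}+\ell_j\le3\ell_{j-1}$ of
$z$. So $\tau$ dominates $G$.

The edges of level $0$ have stretch $1$. An edge of $H(Z)$ has length
$\ell_j$, and its endpoints are at distance $6\ell_{j-1}\le6c\,\ell_j$ in
$\tau$. Finally, consider a link from a leaf $x$ of $Z$ to a vertex $x'$
of $H(Z)$. The pair $(z,x)$ is a star edge of length $\ell_{j-1}$, so
$\dist_\tau(x,z)\le6c\,\ell_{j-1}$ by the two cases just treated. Hence
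$\dist_\tau(x,x')\le(6c+3)\ell_{j-1}$.
\end{proof}

We turn to spanning trees.

\begin{definition}[Bodies and Joined Stars]
The \emph{body} of a star $Y$ is the subgraph formed by the edges of $Y$,
the links from $Y$ to $H(Y)$, and the bodies of the children of $Y$. For a
star of level $J$ it is just $Y$. A spanning tree $T$ \emph{joins} $Y$ if
some two leaves of $Y$ are connected by a path of $T$ inside the body of
$Y$. We write $\sep_T(Y)$ for the least distance in $T$ between two
distinct leaves of $Y$.
\end{definition}

Three facts are immediate from the construction.
\begin{enumerate}
\item[(i)] The body of $Y$ meets the rest of $G$ only in leaves of $Y$. The
bodies of distinct stars of the same level are edge-disjoint.
\item[(ii)] If $Y$ has level $j$, a path in its body between two of its
leaves has length at least $2\ell_j$. Indeed, no two leaves are adjacent,
and every edge of the body at a leaf has length $\ell_j$.
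\item[(iii)] Let $U(Z)$ be the union of the bodies of the children of $Z$.
Every edge that touches $U(Z)$ and does not belong to it is a link between
$Z$ and $H(Z)$.
\end{enumerate}

\begin{proposition}[Few Stars Are Joined]\label{pro:few}
Let $Z$ be a star of level $j-1$, where $1\le j\le J$. A spanning tree $T$
joins less than a $1/D_j$ fraction of the children of $Z$.
\end{proposition}

\begin{proof}
For each joined child, choose a path of $T$ in its body between two of its
leaves. By~(i) these paths are edge-disjoint. Regard each as one edge of a
multigraph on the side $P$ of $H(Z)$. A cycle in this multigraph would
give a nonempty closed walk in $T$ with no repeated edge, which is
impossible. So there are fewer than $|P|$ joined children, out of
$D_j|P|$.
\end{proof}

\begin{proposition}[Detours Are Inherited]\label{pro:inherit}
Let $Y$ be a star of level $j\ge1$ with parent $Z$. If $T$ does not join
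$Y$, then
\[
\sep_T(Y)\ \ge\ \min\{\,2g_j\ell_j,\ \sep_T(Z)+2\ell_{j-1}\,\}.
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the path in $T$ between distinct leaves $u$ and $v$ of $Y$.

Suppose that $\Pi$ is not contained in $U(Z)$. By~(iii), it leaves $U(Z)$
on one link and later returns on another. The links form a matching, so
these two end at distinct leaves of $Z$. The part of $\Pi$ between those
leaves has length at least $\sep_T(Z)$, and the two links add
$2\ell_{j-1}$.

Now suppose that $\Pi$ lies in $U(Z)$. Cut it at each vertex of the side
$P$ of $H(Z)$, and let $r$ be the number of pieces. By~(i), each piece
lies in the body of one child of $Z$ and connects two leaves of that
child. The child is never $Y$, as $Y$ is not joined. Replace each piece by
the two-edge path through the center of its star. We obtain a walk of $2r$
edges in $H(Z)$ from $u$ to $v$ that avoids the center of $Y$. A path
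contained in this walk, with the two edges of $Y$ at $u$ and $v$, forms a
cycle of at most $2r+2$ edges. Thus $2r+2>2g_j$, and $r\ge g_j$. By~(ii),
$\Pi$ has length at least $2g_j\ell_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Properties~(a) and~(b) are Propositions~\ref{pro:size}
and~\ref{pro:tree}. Fix spanning trees $T_1,\dots,T_t$. Choose a uniformly
random star $Y_J$ of level $J$, and let $Y_0,\dots,Y_{J-1}$ be its
ancestors. All stars of a given level have the same number of children, so
$Y_j$ is a uniformly random child of $Y_{j-1}$. By
Proposition~\ref{pro:few}, the probability that some $T_i$ joins some
$Y_j$ with $j\ge1$ is at most
\[
\sum_{j=1}^J\frac t{D_j}=\sum_{j=1}^J\frac1{2k_j}\le\frac12 ,
\]
where we used $k_j\ge2^{J-j+1}$.

Suppose that this does not happen, and let $T$ be any of the trees. The
body of $Y_0$ is all of $G$, so~(ii) gives $\sep_T(Y_0)\ge R_0$. By
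Proposition~\ref{pro:inherit} and induction, $\sep_T(Y_J)\ge R_J$. The
star $Y_J$ is a path of two unit edges, and its two leaves prove~(d).

For~(c), take all the $T_i$ equal to $T$. For at least half of the stars
of level $J$, the stretches of the two edges sum to at least $R_J$. These
stars partition $F$ into pairs, so $\ave_T(F)\ge R_J/4$.
\end{proof}

\section{Spanning Trees of $O(\log\log n)$ Stretch}\label{sec:upper}

In this section $G$ is unweighted and $n\ge4$. Fix a root $x_0$, let
$\depth(v)=\dist_G(x_0,v)$, and let $V_{\ge i}$ be the set of vertices of
depth at least $i$. A \emph{block} of depth $i$ is the set of vertices of
depth $i$ in one connected component of $G(V_{\ge i})$. The vertices and
blocks in that component are said to lie \emph{below} the block. Each
vertex or block of depth at least $i$ lies below exactly one block of
depth $i$. The next fact is due to Chepoi, Dragan, Newman, Rabinovich and
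Vax\`es~\cite{CDNRV}; we include the proof.

\begin{proposition}[Blocks Are Small]\label{pro:blocks}
Any two vertices of a block are within distance $3\alpha(G)$ in $G$.
\end{proposition}

\begin{proof}
Let $\tau$ be a dominating tree of maximum stretch $\alpha$, and let $u,v$
be distinct vertices in a block of depth $i>0$. Let $p$ be the point of
$\tau$ that lies on all three paths between $x_0$, $u$ and $v$. Any path of
$G$ between two of these vertices has an edge whose path in $\tau$
contains $p$. So it has a vertex within distance $\alpha/2$ of $p$ in
$\tau$.

Choose such vertices $u'$ on a shortest path from $x_0$ to $u$, $v'$ on a
shortest path from $x_0$ to $v$, and $z$ on a path from $u$ to $v$ in
$G(V_{\ge i})$. By domination they are pairwise within distance $\alpha$
in $G$. As $\depth(z)\ge i$, both $u'$ and $v'$ have depth at least
$i-\alpha$. So each of $\dist_G(u,u')$, $\dist_G(u',v')$ and
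$\dist_G(v',v)$ is at most $\alpha$. Let $\alpha$ tend to $\alpha(G)$.
\end{proof}

Let $\lambda$ be the largest distance in $G$ between two vertices of a
block, or $1$ if that is larger. Then $\lambda\le3\alpha(G)$, and
$\lambda$ can be computed without knowing a good tree. Set
\[
h=3\lambda,\qquad q=\lceil\log(2\log n)\rceil .
\]
From now on we consider only blocks whose depth is a multiple of $h$. The
\emph{slab} of a block $B$ of depth $sh$ is the set of vertices below $B$
whose depth is in $(sh,(s+1)h]$. The slabs partition $V-\{x_0\}$. The
blocks of depth $(s+1)h$ in the slab are the \emph{children} of $B$. For
$x\in B$ and $v$ in the slab, let $\Delta(x,v)$ be the length of a
shortest path from $x$ to $v$ all of whose vertices after $x$ are in the
slab, or $\infty$ if there is none. Every $v$ in the slab has
$\Delta(x,v)\le h$ for some $x\in B$.

\begin{proposition}[Children Are Connected in the Slab]\label{pro:slab}
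Any two vertices in a child of $B$ are connected by a path of at most $h$
edges inside the slab of $B$.
\end{proposition}

\begin{proof}
Let the vertices have depth $i=(s+1)h$. From each, walk $\lambda$ steps
along a shortest path toward $x_0$. The two vertices reached have depth
$i-\lambda$ and lie in one component of $G(V_{\ge i-\lambda})$. So they
are connected by a path of at most $\lambda$ edges. Its vertices have
depths between $i-3\lambda/2$ and $i-\lambda/2$. The three paths together
have at most $3\lambda$ edges and stay in the slab.
\end{proof}

The algorithm gives every vertex other than $x_0$ a parent. It also
maintains a label for each vertex, which records an ancestor in the tree.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$T=\mathtt{MergingTree}(G,x_0)$

\medskip
For $s=0,1,2,\dots$, and for each block $B$ of depth $sh$:
\begin{enumerate}
\item If $q$ divides $s$, reset the label of each vertex of $B$ to the
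vertex itself.
\item Let $N$ be the number of distinct labels in $B$. If $N=1$, give the
label shift $0$. Otherwise, give each label $a$ a fresh exponential shift
$\delta_a$ of rate $\beta=(\ln N)/(4h)$.
\item Run Dijkstra's algorithm from $B$ into its slab, starting each
$x\in B$ at time $-\delta_{\mathrm{label}(x)}$. Each slab vertex $v$ is
thereby reached from an $x\in B$ that minimizes
$\Delta(x,v)-\delta_{\mathrm{label}(x)}$.
\item Give $v$ the label of $x$, and make its predecessor in the search
its parent.
\end{enumerate}
Return the edges from the vertices to their parents.
\end{minipage}}
\end{center}

Following parents from a slab vertex leads to the block of that slab, and
so eventually to $x_0$. Thus $T$ is a spanning tree. The algorithm takes a
polynomial number of arithmetic operations.

\begin{lemma}[One Slab]\label{lem:slab}
Condition on all choices made before the shifts of $B$, and let $N$ be the
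number of labels in step~2. Let $W(B)=h+\max_a\delta_a$.
\begin{enumerate}
\item[a.] The path in $T$ from any vertex of the slab up to $B$ has length
at most $W(B)$, and $\E[W(B)]\le11h$.
\item[b.] If $N'$ is the number of labels that step~4 assigns in a given
child of $B$, then $\E[\log N']\le\frac12\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shifts are non-negative, so every slab vertex $v$ is reached by time $h$.
If it is reached from $x$, then
$\Delta(x,v)\le h+\delta_{\mathrm{label}(x)}\le W(B)$. The remaining claims
are trivial for $N=1$, so let $N\ge2$. The expected maximum of the shifts
is at most $(1+\ln N)/\beta\le4h(1+1/\ln2)\le10h$. This proves~(a).

For~(b), let $b_a(v)$ be the least $\Delta(x,v)$ over $x\in B$ with label
$a$. Fix a vertex $u$ of the child. By Proposition~\ref{pro:slab}, every
$v$ in the child satisfies $b_a(u)\le b_a(v)+h$ and $b_a(v)\le b_a(u)+h$.
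If $v$ receives label $a$, then for every label $a'$,
\[
b_a(u)-\delta_a\ \le\ b_a(v)-\delta_a+h\ \le\ b_{a'}(v)-\delta_{a'}+h
\ \le\ b_{a'}(u)-\delta_{a'}+2h .
\]
Lemma~\ref{lem:shifts} gives $\E[N']\le e^{2\beta h}=\sqrt N$, and~(b)
follows from Jensen's inequality.
\end{proof}

\begin{theorem}[Unweighted Upper Bound]\label{thm:upper}
Let $G$ be a connected unweighted graph, and let
$T=\mathtt{MergingTree}(G,x_0)$. For all vertices $u$ and $v$,
\[
\E[\dist_T(u,v)]\ \le\ 22\,\dist_G(u,v)+O(\alpha(G)\log\log n).
\]
In particular, $\spn(G)=O(\alpha(G)\log\log n)$.
\end{theorem}

\begin{proof}
Let $i$ be the least depth on a shortest path between $u$ and $v$, and let
$\sigma=\lfloor i/h\rfloor$. Both vertices lie below one block $B_\sigma$
of depth $\sigma h$. For $s<\sigma$, let $B_s$ be the block of depth $sh$
above it. These blocks do not depend on the random choices.

The depth of $u$ exceeds $\sigma h$ by at most $\dist_G(u,v)+h$. So the
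path in $T$ from $u$ up to $B_\sigma$ crosses a fixed sequence of at most
$\dist_G(u,v)/h+2$ slabs. By Lemma~\ref{lem:slab}(a), its expected length
is at most $11\,\dist_G(u,v)+22h$. The same holds for $v$. It remains to
bound the expected diameter of $B_\sigma$ in $T$.

Let $k=\lfloor\sigma/q\rfloor$. For $0\le j<k$, \emph{epoch} $j$ consists
of the processing of $B_{jq},\dots,B_{(j+1)q-1}$. It \emph{succeeds} if it
assigns the same label to all vertices of $B_{(j+1)q}$. In that case these
vertices have a common ancestor in $B_{jq}$. Labels are reset at the start
of each epoch, so different epochs are independent. An epoch starts with
at most $n$ labels. By Lemma~\ref{lem:slab}(b), the number $N'$ with which
it ends satisfies
\[
\Pr[N'\ge2]\ \le\ \E[\log N']\ \le\ 2^{-q}\log n\ \le\ \tfrac12 .
\]

Let $j^*$ be the last successful epoch, or $0$ if there is none. As
$B_0=\{x_0\}$, in either case all vertices of $B_\sigma$ have a common
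ancestor in $B_{j^*q}$. The diameter of $B_\sigma$ in $T$ is therefore at
most
\[
2\sum_{s=j^*q}^{\sigma-1}W(B_s).
\]
Fewer than $q$ terms have $s\ge kq$. The $q$ terms of epoch $j<k$ appear
only if epochs $j+1,\dots,k-1$ all fail. That event has probability at
most $2^{-(k-1-j)}$ and is independent of those terms. So the expected
diameter is at most
\[
2\cdot11h\cdot q\,\Bigl(1+\sum_{r\ge0}2^{-r}\Bigr)=66hq .
\]
Altogether $\E[\dist_T(u,v)]\le22\,\dist_G(u,v)+44h+66hq$. Finally,
$h\le9\alpha(G)$ and $q=O(\log\log n)$.
\end{proof}

The second part of Theorem~\ref{thm:poly} shows that $\alpha(G)$ cannot be
replaced by $\tree(G)$ in this theorem. Theorem~\ref{thm:const} shows that
the theorem fails for weighted graphs.

\section{Conclusion}\label{sec:concl}

The main question left open is the largest possible price of spanning. It
is $\Omega(\log^{1/3}n)$ by Theorem~\ref{thm:poly} and $O(\log n)$
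by~\cite{Haj}. In Theorem~\ref{thm:tradeoff} both $J=2$ and $J=3$ give the
exponent $1/3$, and other values of $J$ give less, so a larger exponent
would need a new ingredient.

For weighted graphs with $\alpha(G)=O(1)$ we have no upper bound better
than $O(\log n)$. The argument of Section~\ref{sec:upper} relies on
successive merging steps taking place in disjoint slabs. With several
length scales, a later step can divert the paths built by an earlier one.
For unweighted graphs with $\alpha(G)=O(1)$, a factor of $\log\log\log n$
separates Theorems~\ref{thm:unw} and~\ref{thm:upper}.

Finally, our examples are built from dense graphs of large girth. It would
be interesting to know whether the price of spanning is bounded in planar
graphs.

\end{document}
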